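# Two-loop correction to the energy of a wavy line string with Neumann conditions on $S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the two-loop $AdS_5\times S^5$ superstring correction to the energy radiated by a string end-point that moves along a wavy line and is free to slide on $S^5$. This string describes the ordinary, non-supersymmetric Wilson line of planar $\mathcal N=4$ SYM. For an arbitrary smooth contour, the ratio of the ordinary loop to the Wilson–Maldacena loop is contour independent at one loop. We reduce its two-loop term to two integrals of the fermionic Green's function and evaluate them for a wavy line. Together with the known supersymmetric result this gives
$$B=\frac{\sqrt\lambda}{4\pi^2}-\frac{3}{8\pi^2}+\frac{19-20\pi^2}{96\pi^2\sqrt\lambda}+O(\lambda^{-1}).$$
We also find the stress tensor coefficient $h$ to this order, and hence the leading violation of $B=3h$.

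## 1 Introduction

In [1] it was shown that, for any conformal line operator, one coefficient governs both the energy radiated at small velocity and the Euclidean wavy line:
$$E=2\pi B\int d\tau\,(a^i)^2,\qquad \log\langle W_{\rm wavy}\rangle=\frac B2\int d\tau d\tau'\,\frac{[\dot x(\tau)-\dot x(\tau')]^2}{(\tau-\tau')^2}.\tag{1.1}$$
A second coefficient $h$ fixes the energy density $h/r^4$ of a static probe. For the Wilson–Maldacena line, which we label by $0$, both are known exactly [1,2,3]:
$$B_0=3h_0=\frac{\sqrt\lambda}{4\pi^2}\frac{I_2(\sqrt\lambda)}{I_1(\sqrt\lambda)}=\frac{\sqrt\lambda}{4\pi^2}-\frac3{8\pi^2}+\frac3{32\pi^2\sqrt\lambda}+\dots\tag{1.2}$$

Buchbinder and Tseytlin [4] obtained the second term from the one-loop correction to the wavy string of [5], using a heuristic rule for the finite parts. The same term follows from the cusp [6,7] and from worldsheet current correlators [8]. These computations stop at one loop and test a known function. Two-loop computations of the partition function on $AdS_2$ meet UV divergences [9].

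Here we go one loop further, for a line with no known exact formula. The ordinary Wilson line corresponds to Neumann conditions on $S^5$ [10,11]. Its circular loop and its correlators were studied in [12], but to our knowledge only the leading strong-coupling terms of its $B$ and $h$ were known. We impose Neumann conditions along a great sphere $S^n\subset S^5$, $0\le n\le5$, and find
$$B_n=B_0-\frac{n(2\pi^2-1)}{48\pi^2\sqrt\lambda}+O(\lambda^{-1}),\qquad h_n=h_0-\frac{n(\pi^2-3)}{72\pi^2\sqrt\lambda}+O(\lambda^{-1}).\tag{1.3}$$
The ordinary line is $n=5$.

We work in semiclassical string perturbation theory with two standard inputs. One is the representation of the Neumann partition function as an integral over Dirichlet data [11]. The other is the set of one-loop fluctuation operators of [13,14]. The two-loop Dirichlet diagrams cancel in (1.3). We do not compute them, and we take $B_0$ and $h_0$ from (1.2).

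In section 2 we set up the integral over boundary data and find its classical part. Sections 3 and 4 treat the bosonic and fermionic determinants and lead to a formula valid for any contour. In section 5 we evaluate it for a wavy line. The appendix contains a conditional comparison with ABJM theory, on which (1.3) does not rely.

## 2 Classical solution for a string with a sliding end-point

### 2.1 The minimal surface

Let $\Sigma$ be a smooth, strictly stable minimal disc in Euclidean $AdS_5$ of unit radius, ending on a smooth contour $C$. We write its induced metric as
$$g=e^{2\phi}\hat g,\qquad \hat g=\frac{4|dw|^2}{z^2},\qquad z=1-|w|^2 .\tag{2.1}$$
The symbols $\int_g$ and $\int_{\hat g}$ denote integrals with the corresponding area elements. Worldsheet indices are contracted with $g$.

Let $K^i_{ab}$, $i=1,2,3$, be the second fundamental form. We set $K^i\!\cdot\! K^j=K^i_{ab}K^{j\,ab}$ and $K^2=K^i\!\cdot\! K^i$. Then
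$$R=-2e^{-2\phi}-2\nabla^2\phi=2\kappa-K^2,\tag{2.2}$$
where $\kappa=-1$ is the ambient sectional curvature of the tangent plane. Near the boundary $\phi$ and the orthonormal components of $K$ are $O(z^2)$.

By the Gauss–Bonnet theorem the renormalized area is $\mathcal A=-2\pi+\frac12\int_g(R+2)$. Close to $AdS_2$, to first order in $\phi$, this gives
$$\delta\mathcal A=\tfrac12\int_{\hat g}\delta R=2\int_{\hat g}\phi .\tag{2.3}$$

We need two such deformations. The first is a wavy contour, taken to second order in its amplitude. The second is a first-order change of the boundary metric away from a circular $C$. It turns $AdS_5$ into a nearby Einstein space and changes $\kappa$. The formulas below also hold in that space, to first order in the perturbation.

In both cases conformal symmetry fixes the variation of $F=-\log\langle W\rangle$ up to a factor, which is $B$ or $h$ respectively. Classically $F=T\mathcal A$ and $B=3h=T/2\pi$, where $T=\sqrt\lambda/2\pi$. Therefore, at any coupling,
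$$\begin{aligned}\text{wavy contour:}&\quad \delta F=2\pi B\,\delta\mathcal A,&&\textstyle\int_{\hat g}K^2=-2\,\delta\mathcal A,\\ \text{metric perturbation:}&\quad \delta F=6\pi h\,\delta\mathcal A,&&K^2=0 .\end{aligned}\tag{2.4}$$

### 2.2 The integral over the boundary profile

The Neumann partition function is an integral over profiles $\theta:C\to S^n$,
$$e^{-F_n[C]}=\int D\theta\,\exp\Big(-T\mathcal A[C,\theta]-\Gamma_1[C,\theta]-T^{-1}\Gamma_2[C,\theta]-\dots\Big).\tag{2.5}$$
Here $\Gamma_1$ and $\Gamma_2$ are the Dirichlet loop corrections. We expand about constant $\theta$, which minimizes the area.

Let $y^p$ be normal coordinates on the sphere. To leading order the classical $y^p$ are harmonic on the disc. Define
$$u=\partial_ay^p\partial^ay^p,\qquad t_{ab}=\partial_ay^p\partial_by^p-\tfrac12g_{ab}u,\qquad J^i=K^{i\,ab}t_{ab}.$$
The Nambu–Goto density is $\sqrt g\,(1+\frac12u-\frac14t_{ab}t^{ab}+\dots)$. A normal displacement $\xi^i$ changes $g_{ab}$ by $-2\xi^iK^i_{ab}$, so it couples to $J^i$. Eliminating $\xi^i$ gives
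$$\mathcal A[C,\theta]=\mathcal A[C]+\mathcal E[\theta]-\frac14\int_gt_{ab}t^{ab}-\frac12\int_g\!\int_g J^iG^{ij}J^j+O(y^6).\tag{2.6}$$
Here $G^{ij}$ is the Green's function for $\xi^i$, and $\mathcal E$ is the on-shell action of the $S^n$ sigma model on the disc.

Since $\mathcal E$ is Weyl invariant, it does not involve $\phi$. The integral $\int D\theta\,e^{-T\mathcal E}$, with its measure, zero modes and vertices, therefore depends on $C$ only through the UV cutoff. Changing a local cutoff adds local terms on $C$. The only invariant term of dimension at most one is the length, which is always subtracted.

This integral is thus a constant, and **$F_n-F_0$ is independent of the contour at one loop**. Below, $\simeq$ means equality up to such constants.

For $y={\rm Re}\sum_ka_kw^k$ the quadratic action is $\frac{\pi T}2\sum_kk|a_k|^2$. Along the $n$ Neumann directions this gives
$$\langle y^p(w)y^q(w')\rangle=\frac{\delta^{pq}}TH,\qquad H=-\frac1\pi\log|1-w\bar w'| .\tag{2.7}$$
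We have $\partial_w\partial_{w'}H=0$ and $\partial_w\partial_{\bar w'}H=\frac1{2\pi}(1-w\bar w')^{-2}$. It follows that
$$\langle t_{ab}\rangle=\langle J^i\rangle=0,\qquad \Big\langle\int_guX\Big\rangle=s\int_{\hat g}X,\qquad s\equiv\frac n{2\pi T}=\frac n{\sqrt\lambda}.\tag{2.8}$$

To control the region $z\to0$ we cut off the sum over $k$. A constant $X$ then gives a contour-independent number. The remaining parts of $X$ that occur below are $O(z^2)$. They converge when the cutoff is removed, because $\langle u\rangle$ is bounded by its limit.

The term $\Gamma_2$ at constant $\theta$ cancels in $F_n-F_0$. Hence
$$F_n-F_0\simeq F_{cl}+F_b+F_f+O(T^{-2}).\tag{2.9}$$
Here $F_b$ and $F_f$ are the averages of the $y^2$ terms in the bosonic and fermionic parts of $\Gamma_1$. The term $F_{cl}$ is $T$ times the average of the two integrals in (2.6). Wick's theorem gives $\langle t_{ab}t^{ab}\rangle=s\,e^{-4\phi}/2\pi T$, so
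$$F_{cl}=-\frac s{8\pi}\int_{\hat g}e^{-2\phi}-\mathcal X,\qquad \mathcal X=\frac nT\int_g\!\int_gK^{i\,ab}K'^{j\,cd}\,G^{ij}\,\partial_a\partial'_cH\,\partial_b\partial'_dH .\tag{2.10}$$

## 3 The contribution from the bosonic sector

Consider the solution with $y\ne0$. Denote its induced metric by $\tilde g$, its tangent vectors by $e_a$ and its eight normals by $N_A$. The bosonic effective action is [13,14]
$$\Gamma_b=\tfrac12\log\det(-\tilde D^2+M),\qquad M_{AB}=-\tilde K_A\!\cdot\!\tilde K_B-\tilde g^{ab}\mathcal R(e_a,N_A,e_b,N_B).\tag{3.1}$$
The derivative $\tilde D$ contains the normal connection $A_a^{AB}$, and $\mathcal R$ is the target space curvature.

All determinants are defined with a proper-time cutoff $\epsilon$. We write $[G]$ for a regularized Green's function at coincident points. It is obtained by replacing $-\log(d^2/4)$, where $d$ is the geodesic distance, by $L=\gamma_E-\log\epsilon$.

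We choose the three normals $N_i$ inside $AdS_5$. The other five are $N_p=e_p-\partial^ay^p\,e_a+\dots$, with $e_p$ an orthonormal frame on $S^5$. Then
$$\tilde g_{ab}=g_{ab}+\partial_ay^p\partial_by^p,\quad \tilde K^i_{ab}=K^i_{ab},\quad\tilde K^p_{ab}=\nabla_a\nabla_by^p,\quad A^{ip}_a=-K^i_{ab}\partial^by^p .\tag{3.2}$$

Perturbations that are already of order $y^2$ enter linearly, so they can be replaced by their averages. This removes $t_{ab}$, the shift of $\Sigma$ sourced by $J^i$, and all terms antisymmetric in $p,q$. We may therefore set
$$\tilde g=e^{2\chi}g,\qquad \chi=u/4 .$$

The operator takes the form $e^{-2\chi}(-D^2+\mathcal M)$ with $\mathcal M=e^{2\chi}M$. The standard heat kernel expansion gives its first variation,
$$\delta\Gamma_b=-\frac1{4\pi}\int_g\chi\Big(\frac8\epsilon+\frac43R-{\rm tr}M\Big)+\frac12\int_g{\rm tr}\big(\delta\mathcal M\,[G]\big).\tag{3.3}$$
At $y=0$ the Einstein condition and (2.2) imply ${\rm tr}M=8+2\kappa-K^2=8+R$. The first term thus contributes
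$$F_b^{(1)}\simeq-\frac s{48\pi}\int_{\hat g}R .\tag{3.4}$$

### 3.1 The contribution from $S^5$

The trace of the sphere block of $M$ is $-(\nabla_a\nabla_by)^2-4u-\kappa u$. For harmonic $y$, Bochner's identity reads $(\nabla_a\nabla_by)^2=\frac12\nabla^2u-\frac12Ru$. With (2.2) we get
$$M_{pp}=-\tfrac12\nabla^2u-4u-\tfrac12K^2u .\tag{3.5}$$
At $y=0$ the sphere fluctuations are massless, and their Dirichlet Green's function is
$$G_S=-\frac1{2\pi}\log|w-w'|-\frac12H,\qquad [G_S]=\frac{L+2\phi}{4\pi}.\tag{3.6}$$
We substitute this in (3.3) and integrate by parts. There is no boundary term, since $u=O(z^2)$ at finite cutoff. Averaging gives
$$F_b^{(2)}=-s\int_{\hat g}\Big(\frac{\nabla^2\phi}{8\pi}+2[G_S]+\frac14K^2[G_S]\Big).\tag{3.7}$$

### 3.2 The contribution from $AdS_5$

In $M_{ij}$ the curvature term scales as $e^{-2\chi}$ and the $KK$ term as $e^{-4\chi}$. Hence $\delta\mathcal M_{ij}=2\chi\,K^i\!\cdot\!K^j$, and
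$$F_b^{(3)}=\frac s4\int_{\hat g}K^i\!\cdot\!K^j\,[G^{ij}] .\tag{3.8}$$

### 3.3 The mixed contribution

It remains to include the terms that mix the $AdS_5$ fluctuations $\xi^i$ with the sphere fluctuations $\eta^p$. The Codazzi equation gives $M_{ip}=D^aA_a^{ip}$. After an integration by parts the $A$-dependent Lagrangian is
$$\tfrac12A^{ip}\!\cdot\!A^{jp}\,\xi^i\xi^j+\tfrac12A^{ip}\!\cdot\!A^{iq}\,\eta^p\eta^q-2A^{ip\,a}\,\xi^i\partial_a\eta^p .\tag{3.9}$$
Since $\langle A^{ip}\!\cdot\!A^{jp}\rangle=\frac12\langle u\rangle K^i\!\cdot\!K^j$, the first two terms give
$$F_b^{(4)}=\frac s4\int_{\hat g}\big(K^i\!\cdot\!K^j[G^{ij}]+K^2[G_S]\big).\tag{3.10}$$

The last term enters at second order. In terms of the heat kernels $k^{ij}$ and $k_S$ it gives
$$F_b^{(5)}=-2\int_g\!\int_g\langle A^{ip\,a}A'^{jp\,c}\rangle\int_{t_1+t_2>\epsilon}dt_1dt_2\;k^{ij}(t_1)\,\partial_a\partial'_ck_S(t_2).\tag{3.11}$$
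By (2.7) and the tracelessness of $K$, the average has only $w\bar w'$ components and their conjugates. On these components (3.6) implies
$$\partial_a\partial'_cG_S=\tfrac12g_{ac}\,\delta(\sigma,\sigma')-\tfrac12\partial_a\partial'_cH .$$

In the region $t_1>\epsilon$ the $t_2$ integral is unrestricted. There the $H$ term gives $+\mathcal X$, and the delta function gives $-\int_g\langle A^{ip}\!\cdot\!A^{jp}\rangle[G^{ij}]$.

The region $t_1<\epsilon$ is local and can be evaluated in flat space. With $A^2=A^{ip}\!\cdot\!A^{ip}$, it contributes the density
$$-A^2\int_0^\epsilon dt_1\int\frac{d^2p}{(2\pi)^2}\,e^{-\epsilon p^2}=-\frac{A^2}{4\pi}.$$
Therefore
$$F_b^{(5)}=\mathcal X-\frac s2\int_{\hat g}\Big(K^i\!\cdot\!K^j[G^{ij}]+\frac{K^2}{4\pi}\Big).\tag{3.12}$$

We now add (2.10), (3.4), (3.7), (3.8), (3.10) and (3.12). All dependence on $G^{ij}$ cancels, and so does the term $K^2[G_S]$. Using $e^{-2\phi}+\nabla^2\phi=-R/2$, we are left with
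$$F_{cl}+F_b\simeq s\int_{\hat g}\Big(\frac R{24\pi}-\frac{K^2}{8\pi}-2[G_S]\Big).\tag{3.13}$$

## 4 The contribution from the fermionic sector

In the gauge $\theta^1=\theta^2$ for the Green–Schwarz spinors, the fermionic operator is [13,14]
$$\rho^a\nabla_a+\frac i{2\sqrt{\tilde g}}\,\epsilon^{ab}\rho_a\Gamma_*\rho_b ,\tag{4.1}$$
continued to Euclidean signature. Here $\rho_a$ are the pulled-back Dirac matrices, and $\Gamma_*$ is proportional to the product of the five $AdS_5$ Dirac matrices.

Split $\rho_a=\alpha_a+\beta_a$ into its $AdS_5$ and $S^5$ parts. The matrix $\Gamma_*$ commutes with $\alpha_a$ and anticommutes with $\beta_a$, so
$$\epsilon^{ab}\rho_a\Gamma_*\rho_b=\Gamma_*\,\epsilon^{ab}(\alpha_a\alpha_b-\beta_a\beta_b).$$
The second term is of order $y^2$ and antisymmetric in $p,q$, so it averages to zero. The first is proportional to $\sqrt g\,\gamma_*$, where $\gamma_*$ is the product of the three Dirac matrices along the $N_i$. It satisfies $\gamma_*^2=-1$.

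We rotate to the frame adapted to the surface. The tangent-normal part of the spin connection drops out because the surface is minimal. The result is
$$\mathcal D=e^{-3\chi/2}\big(\gamma^aD_a+V+e^\chi m\,\gamma_*\big)e^{\chi/2},\qquad V=\tfrac12\gamma^aA_a^{ip}\gamma_{ip},\tag{4.2}$$
with $m=\sqrt{g/\tilde g}=e^{-2\chi}$. The derivative $D_a$ contains the spin and normal connections of $\Sigma$.

With the trace taken over 32 components, $\Gamma_f=-\frac18{\rm Tr}\log(-\mathcal D^2)$. The chiral part of the trace requires all five sphere Dirac matrices, so it is absent at order $y^2$. We define
$$\mathcal G=\big(1-(\gamma^aD_a)^2\big)^{-1},\qquad[\mathcal G]=\tfrac1{32}{\rm tr}\,\mathcal G(\sigma,\sigma),$$
regularized as before. The analogue of (3.3) is
$$\delta\Gamma_f=\frac1{4\pi}\int_g\chi\Big(\frac8\epsilon-\frac23R-8\Big)-8\int_g\delta(e^\chi m)\,[\mathcal G].\tag{4.3}$$
Since $\delta(e^\chi m)=-\chi$, its average is
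$$F_f^{(1)}\simeq s\int_{\hat g}\Big(2[\mathcal G]-\frac R{24\pi}\Big).\tag{4.4}$$

The term of second order in $V$ is $\frac18{\rm Tr}(SVSV)$, where $S=-(\gamma^aD_a+\gamma_*)\mathcal G$. After averaging, one vertex contains $\gamma^w$ and the other $\gamma^{\bar w}$. Only the part $\gamma_*\mathcal G$ of $S$, which preserves 2d chirality, then contributes. As $\gamma_*$ commutes with $V$ and $\mathcal G$, separated points give the convergent integral
$$\mathcal B=-\tfrac18\big\langle{\rm Tr}(\mathcal GV\mathcal GV)\big\rangle .\tag{4.5}$$

By power counting there may also be a contact term $c\int_gA^2$. We fix $c$ in flat space, using a constant $A$ with a single pair $(i,p)$. There
$$-\mathcal D^2=1-(\gamma^a\partial_a+V)^2-2V\gamma_* .$$
The $V$ inside the square is pure gauge. The last term gives $-\frac14{\rm Tr}(\mathcal GV\mathcal GV)$, which is twice the separated-point expression. The contact term therefore equals the flat-space value of that expression, namely
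$$c=\int\frac{d^2p}{(2\pi)^2}\frac1{(p^2+1)^2}=\frac1{4\pi}.$$
Hence
$$F_f^{(2)}=\mathcal B+\frac s{8\pi}\int_{\hat g}K^2.\tag{4.6}$$

In the sum of (3.13), (4.4) and (4.6), the local terms and the $\log\epsilon$ divergence cancel. **For an arbitrary contour we obtain**
$$\boxed{\;F_n-F_0\simeq 2s\int_{\hat g}\Big([\mathcal G]-[G_S]+\frac1{4\pi}\Big)+\mathcal B+O(\lambda^{-1}).\;}\tag{4.7}$$
The constant $1/4\pi$ makes the integrand vanish on $AdS_2$.

The contact terms can be checked in flat $D$-dimensional space, where ${\rm tr}M=R=-K^2$ and $\nabla^2\phi=K^2/2$. The bosonic terms of sections 3, 3.1 and 3.3 that multiply $uK^2$ add up to
$$\frac1{8\pi}\Big(\frac{D-8}{12}-\frac12-1\Big)=\frac{D-26}{96\pi}.$$
This is the Weyl variation of the Polyakov action with central charge $D-26$, as required by [15]. The fermions add $\frac1{8\pi}(\frac13+1)$, and the total vanishes at $D=10$.

## 5 Two-loop correction to the wavy Wilson line and to the energy

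On $AdS_2$, with one point at $w=0$, the Green's functions are
$$G_S=-\frac{\log(1-z)}{4\pi},\qquad G^{ij}=-\frac{\delta^{ij}}{4\pi}\Big(\frac{2-z}z\log(1-z)+2\Big),\qquad \mathcal G=f\,\mathbf 1,$$
$$f=-\frac{\log(1-z)+z}{4\pi\sqrt z}.\tag{5.1}$$
We use the frame along $dw$, in which radial parallel transport is trivial. With $|w|=\tanh\frac d2$, the function $f$ is the decaying solution of
$$f''+\coth d\,f'=\big(\tfrac12+\tfrac14\tanh^2\tfrac d2\big)f .$$
The coincident values are
$$4\pi[G_S]=L,\qquad4\pi[G^{ij}]=(L-2)\,\delta^{ij},\qquad4\pi[\mathcal G]=L-1.\tag{5.2}$$

### 5.1 The one-loop terms

We first test the regularization on the Dirichlet string, expanding about $AdS_2$ as in [7]. For either deformation in (2.4), we use (3.3) and (4.3) with $\chi=\phi$ and $m=1$. By (2.3), the trace of $\delta\mathcal M$ integrates to $16\int\phi$. Thus
$$\delta\Gamma_1=\frac{2+8(L-2)-8(L-1)}{4\pi}\int_{\hat g}\phi=-\frac3{4\pi}\,\delta\mathcal A .\tag{5.3}$$
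This reproduces the one-loop terms of both $B_0$ and $h_0$.

For a deformation by $y$ alone, $\delta\mathcal A=2\int\chi$, and (3.5) gives
$$\delta\Gamma_1=\frac{2-8L+8(L-1)}{4\pi}\int_{\hat g}\chi=-\frac3{4\pi}\,\delta\mathcal A .\tag{5.4}$$
This agrees with the exact normalization $2B_0$ of the scalar insertions [1].

Another covariant scheme could add local two-derivative terms to $\Gamma_1$. Up to the Euler number, and to the order needed here, they are $\int_g1$, $\int_gu$ and $\int_g\kappa(1-\frac u2)$. The last is the target curvature evaluated on the tangent plane. The three matches above force all three coefficients to vanish.

### 5.2 The two-loop terms

We now expand (4.7) to first order in $\phi$ and $K^2$. The normal connection of $\Sigma$ does not affect $[\mathcal G]$ at this order, because $\gamma_{ij}$ is traceless.

The change in $[\mathcal G]-[G_S]$ is the convolution of $\phi$ with an $AdS_2$-invariant kernel. The kernel is quadratic in the fermion propagator and falls as $e^{-3d}$, so it is integrable. The integrated change is therefore $\int\phi$ times the response to a constant $\phi$.

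A constant $\phi$ rescales the cutoff, which cancels in the difference, and shifts the fermion mass by $\delta m^2=2\phi$. The radial area element is $4\pi\,dz/z^2$, so the response is
$$-2\int_{\hat g}f^2=-\frac1{2\pi}\int_0^1\frac{dz}{z^3}\,\big[\log(1-z)+z\big]^2=\frac{1-2\zeta(2)}{4\pi}.\tag{5.5}$$
Here the series expansion of the integral gives $\sum_{N\ge1}2(H_N-1)/[N(N+2)]=\zeta(2)-\frac12$, with $H_N$ the harmonic numbers.

The term $\mathcal B$ is already of order $K^2$, so it can be computed on $AdS_2$. Taking the trace in (4.5) gives
$$\mathcal B=\int_{\hat g}\!\int_{\hat g}f^2\,\langle A^{ip}\!\cdot\!A'^{ip}\rangle,$$
with the two vectors compared by parallel transport.

We move one point to the origin by an isometry. In orthonormal components,
$$A_1-iA_2=-k\,\bar v,\qquad k=K_{11}-iK_{12},\qquad v=z\,\partial_wy,\qquad K^2=2|k|^2 .$$
The Codazzi equation gives $k=z^2q(w)$ with $q$ holomorphic. From (2.7), $\langle\bar v(0)v(w)\rangle=sz$ after summing over $p$.

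By the mean value property of $q$, the angular average of $\langle A\cdot A'\rangle$ is $\frac s2z^3K^2(0)$. Hence
$$\mathcal B=\frac s{8\pi}\int_0^1dz\,\big[\log(1-z)+z\big]^2\int_{\hat g}K^2=\frac{5s}{48\pi}\int_{\hat g}K^2,\tag{5.6}$$
where the $z$ integral equals $2-\frac32+\frac13=\frac56$.

Combining (5.5) and (5.6) with (2.3), we find
$$\delta(F_n-F_0)=\frac s{4\pi}\Big[\big(1-2\zeta(2)\big)\,\delta\mathcal A+\frac5{12}\int_{\hat g}K^2\Big].\tag{5.7}$$
The two cases of (2.4) then give
$$2\pi(B_n-B_0)=\frac s{4\pi}\Big(\frac16-\frac{\pi^2}3\Big),\qquad 6\pi(h_n-h_0)=\frac s{4\pi}\Big(1-\frac{\pi^2}3\Big),$$
which is (1.3).

For the ordinary Wilson line we set $n=5$ and use (1.2):
$$\boxed{\begin{aligned}B_5&=\frac{\sqrt\lambda}{4\pi^2}-\frac3{8\pi^2}+\frac{19-20\pi^2}{96\pi^2\sqrt\lambda}+O(\lambda^{-1}),\\ h_5&=\frac{\sqrt\lambda}{12\pi^2}-\frac1{8\pi^2}+\frac{69-20\pi^2}{288\pi^2\sqrt\lambda}+O(\lambda^{-1}).\end{aligned}}\tag{5.8}$$
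By (1.1), $B_5$ determines both the wavy line and the radiated energy $E=2\pi B_5\int d\tau\,(a^i)^2$ through two loops.

The breaking of supersymmetry first appears in these coefficients at this order:
$$\frac{B_5}{B_0}=1-\frac{5(2\pi^2-1)}{12\lambda}+\dots,\qquad\frac{B_5}{3h_5}=1-\frac{25}{12\lambda}+\dots\tag{5.9}$$
The deviation in the second ratio comes entirely from the fermion loop (5.6). At weak coupling the two ratios take the free-field values $2/3$ and $8/9$. The signs in (5.9) are thus consistent with a monotonic interpolation.

## Appendix: A conditional comparison with ABJM theory

In ABJM theory the bosonic 1/6-BPS line has Neumann conditions along $CP^1\subset CP^3$ [16]. Both it and the 1/2-BPS line satisfy $B=2h$. Their exact Bremsstrahlung functions [2,17] differ at strong coupling by
$$B_{1/6}-B_{1/2}=\frac s{8\pi^2}\big(1-\zeta(2)\big)+\dots,\qquad s=\frac2{2\pi T},\quad T=\sqrt{\lambda/2}.\tag{A.1}$$
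The following comparison rests on one assumption that we have not proved.

The fermion mass term is proportional to $\rho^a\mathcal P\gamma_5\rho_a$, where $\mathcal P$ projects onto the 24 supersymmetric components [18]. For $y$ along a unit vector with Dirac matrix $\gamma_e$, the rotation to the adapted frame gives
$$m=\mathcal P-\tfrac u4\,(\mathcal P+\gamma_e\mathcal P\gamma_e).$$
Four fermions have $m=1-u/2$, two have $m=1-u/4$, and two have $m=-u/4$. The term $4u$ in (3.5) becomes $2u$.

The massless fermion propagator has scalar part $\varsigma\sqrt z/4\pi$, where $\varsigma=\pm1$ labels the boundary condition. Equality of the analogues of (5.3) and (5.4) selects $\varsigma=-1$ for the 1/2-BPS line. Supersymmetry reverses this sign for the 1/6-BPS line [16].

Repeating our computation gives one half of (5.7), plus
$$\varsigma\,\frac s{8\pi}\Big[-\frac12\,\delta\mathcal A+\frac5{24}\int_{\hat g}K^2\Big].\tag{A.2}$$
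Each of the six scalars has an image propagator $\pm H/2$, with the upper sign for Neumann conditions. We assume that $\varsigma$ affects the two-loop free energy only through the products of (A.2) with these image terms. Checking this would require the quartic fermion vertices.

Under this assumption, $\varsigma$ in (A.2) is replaced in the difference by
$$(+1)\,\frac{2-4}4-(-1)\,\frac{0-6}4=-2 .$$
The $K^2$ terms then cancel, as $B=2h$ requires. The remainder is $\frac s{4\pi}(1-\zeta(2))\,\delta\mathcal A$, which reproduces (A.1) exactly.
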